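\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\K}{{\mathcal K}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\tn}[1]{|||#1|||}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{On the $\Lambda(2)$ problem and the union problem in Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the matrix versions of two classical problems on $\Lambda(2)$-sets. First, there is a set of matrix units which is unconditional in the Schatten class $S_q$ for every $1\leq q\leq 2$, but in no $S_p$ with $2<p<\infty$. Second, there are two sets with unconditional matrix units in every $S_q$, $1\leq q\leq 2$, whose union has this property only for $q=2$. Both results follow from a paving theorem: a sufficiently sparse set of matrix entries splits into boundedly many sets on which every array with bounded rows and columns can be completed to a bounded operator.
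\end{abstract}

\maketitle

\section{Introduction}

Let $0<p<\infty$. Following Rudin \cite{Ru}, a set $\Lambda\subset\mathbb{Z}$ is called a $\Lambda(p)$-set if for some $0<r<p$ there is a constant $C$ such that
\[ \|f\|_{L^p(\mathbb{T})}\leq C\|f\|_{L^r(\mathbb{T})} \]
for all trigonometric polynomials $f$ with spectrum in $\Lambda$. Bachelis and Ebenstein \cite{BE} showed that for $1\leq p<2$ every $\Lambda(p)$-set is a $\Lambda(p+\varepsilon)$-set for some $\varepsilon>0$, and Bourgain \cite{Bo1} showed that this fails for every $p>2$. The $\Lambda(2)$ problem asks what happens at $p=2$, and the union problem asks whether the union of two $\Lambda(2)$-sets is again a $\Lambda(2)$-set (see \cite{Bo2} for a survey). For $1\leq q<2$, the $\Lambda(2)$-sets are exactly the sets of characters which are unconditional in $L^q(\mathbb{T})$.

The corresponding theory for the Schatten classes $S_p$ was initiated by Harcharras \cite{Ha}. A set $E\subset\mathbb{N}\times\mathbb{N}$ is a \emph{$\sigma(p)$-set} if there is a constant $C$ such that
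\begin{equation}\label{uncond}
\Big\|\sum_{(i,j)\in E}\varepsilon_{ij}x_{ij}e_{ij}\Big\|_p\leq C\Big\|\sum_{(i,j)\in E}x_{ij}e_{ij}\Big\|_p
\end{equation}
for all signs $\varepsilon_{ij}$ and all finitely supported scalars $x_{ij}$, where the $e_{ij}$ are the matrix units. Every set is a $\sigma(2)$-set. For $2<p<\infty$, it follows from Lust-Piquard's noncommutative Khintchine inequality \cite{LP} that $\sigma(p)$-sets are stable under finite unions, and that they are $\sigma(q)$-sets for the conjugate exponent $q$ (cf.\ \cite{Ha}). Large $\sigma(p)$-sets for even $p$ were constructed in \cite{Ha} and by Harcharras, Neuwirth and Oleszkiewicz \cite{HNO}. Below the exponent 2, Pisier proved by extrapolation that $\sigma(q)$ implies $\sigma(r)$ for $1\leq r<q<2$ (see Section 4 of \cite{Pi2}). Hence
\begin{equation}\label{extrap}
\sigma(p)\ \Longrightarrow\ \sigma(1)\,,\qquad 1<p<\infty\,,\ p\neq 2\,.
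\end{equation}

The $\sigma(1)$-sets are thus the matrix counterpart of the $\Lambda(2)$-sets, and the two problems take the following form. Is every $\sigma(1)$-set a $\sigma(p)$-set for some $p>2$? Is the union of two $\sigma(1)$-sets a $\sigma(1)$-set? To our knowledge neither question has been answered before, and all known $\sigma(1)$-sets come from $\sigma(p)$-sets with $p>2$ through (\ref{extrap}). The questions do not reduce to the commutative ones, because the transference from sets of integers to Hankel or Toeplitz sets of entries \cite{Ha,NR} requires inequalities with operator coefficients. We show that both answers are negative (Theorem \ref{main}).

We work with the dual form of the $\sigma(1)$ property, which is a matrix completion property. The main step is Theorem \ref{paving}. It says that a set of entries in an $N\times N$ matrix which has linear density on all submatrices of size $N^\beta$ is a union of boundedly many sets with the completion property. Completions are obtained by truncating, estimating the error by a fourth moment, and iterating. This scheme is due to Haagerup and Musat \cite{HM}, who built on ideas of Pisier. In our situation no fourth moment bound holds. We show instead that the part of a matrix which violates it lies close to a small family of matrices, fixed in advance, and that a random partition spreads every member of this family over its classes. Random selection combined with entropy estimates goes back to \cite{Bo1}, and the small family is produced by Maurey's empirical method \cite{Pi1}.

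In the second part of the paper we construct sparse sets whose indicator matrices have nearly low rank, so that their completion constants are unbounded. As in the construction of nearly orthogonal vectors by Alon and Szegedy \cite{AS}, we sample rows and columns from a large tensor power. The counterexamples arise by paving these sets.

We close with some notation. All matrices are finitely supported, and $[N]=\{1,\ldots,N\}$. We write $\|x\|$ for the operator norm, $\|x\|_p$ for the Schatten norms, $\langle x,y\rangle=\mathrm{Tr}(y^*x)$, and $x1_E$ for the matrix obtained from $x$ by setting the entries outside $E$ to zero. A \emph{line} is a row or a column. The Euclidean norm of the line $L$ of $x$ is denoted by $r_L(x)$, and
\[ \tn{x}:=\max_L r_L(x)\,. \]
The \emph{completion constant} $\kappa(E)\in[0,\infty]$ is the infimum of the constants $C$ such that every $y$ supported in $E$ agrees on $E$ with a matrix $Z$ satisfying $\|Z\|\leq C\tn{y}$.

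\section{A paving theorem for sparse sets of matrix entries}

Let $K\geq 1$ and $n\geq 1$. We say that $E\subset[N]\times[N]$ is \emph{$(K,n)$-sparse} if
\begin{equation}\label{sparse}
|E\cap(S\times T)|\leq K\Big(|S|+|T|+\frac{|S||T|}{n}\Big)\,,\qquad \forall\, S,T\subset[N]\,.
\end{equation}

\begin{theorem}\label{paving}
Given $K\geq1$ and $0<\beta<1$, there exist a positive integer $k$ and a constant $C$ with the following property. If $N^\beta\leq n\leq N$, then every $(K,n)$-sparse set $E\subset[N]\times[N]$ has a partition into sets $E_1,\ldots,E_k$ such that
\[ \kappa(E_c)\leq C\,,\qquad 1\leq c\leq k\,. \]
\end{theorem}

We first reduce the theorem to an approximate fourth moment estimate, and then prove this estimate for a random partition.

\medskip
\noindent I. From fourth moments to completions

\begin{prop}\label{lift}
Let $E\subset[N]\times[N]$ and $M\geq1$. Suppose that every real matrix $y$ supported in $E$ with $\tn{y}\leq1$ can be written as $y=v+h$, where
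\begin{equation}\label{approx}
\|v\|_4^4\leq M\|y\|_2^2\,,\qquad \|h\|_2\leq\tfrac1{20}\|y\|_2\,.
\end{equation}
Then $\kappa(E)\leq 80\sqrt{M}$.
\end{prop}

Set $t=1/(10\sqrt M)$ and $\varphi(s)=ts^2(1+t^2s^2)^{-1/2}$. For a real matrix $y$ with singular values $s_i(y)$, define
\[ \tau(y):=\sum_i\varphi(s_i(y))^2=\mathrm{Tr}\big(y^*y\,(1-(1+t^2y^*y)^{-1})\big)\,. \]
The function $\varphi$ is 2-Lipschitz and $\varphi(s)\leq ts^2$. By Mirsky's inequality $\sum_i|s_i(y)-s_i(v)|^2\leq\|y-v\|_2^2$ (cf.\ \cite{Bh}), the decomposition (\ref{approx}) gives $\tau(y)^{1/2}\leq t\|v\|_4^2+2\|h\|_2\leq\|y\|_2/5$. Hence
\begin{equation}\label{tau}
\tau(y)\leq\tfrac1{25}\|y\|_2^2
\end{equation}
for all real $y$ supported in $E$ with $\tn y\leq1$. This controls the truncation error on average over the lines. The next lemma controls it on each line.

\begin{lemma}\label{onestep}
If $y$ is real, supported in $E$, and $\tn y\leq1$, then there is a real matrix $Z$ with $\|Z\|\leq 2/t$ and $\tn{y-Z}\leq\frac12$.
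\end{lemma}

\begin{proof}
The expression $\sum_Lw_L\,r_L(y-Z)^2$ is convex in $Z$ and linear in $w$. By the minimax theorem it suffices to find, for each probability vector $w=(w_L)$ on the $2N$ lines, a real $Z$ with $\|Z\|\leq2/t$ for which this expression is at most $\frac14$.

Write $y=y'+y''$, where $y'$ contains the entries whose row has weight at least that of their column. Number the rows by decreasing weight, let $y_i$ be the $i$-th row vector of $y'$, and put
\[ S_i=\sum_{a\leq i}y_a^*y_a\,,\qquad R_i=(1+t^2S_i)^{-1}\,,\qquad z_i=y_iR_i\,, \]
with $R_0=1$. Let $Z'$ be the matrix with rows $z_i$. The formula for the inverse of a rank one perturbation yields
\begin{equation}\label{tele}
R_{i-1}-R_i=t^2(1+t^2y_iR_{i-1}y_i^*)\,z_i^*z_i\geq t^2z_i^*z_i\,.
\end{equation}
Summing over $i$, we get $\|Z'\|\leq1/t$.

Fix $\theta>0$, and call a line heavy if its weight exceeds $\theta$. The heavy rows are the rows $1,\ldots,a$ for some $a\geq0$. By (\ref{tau}), applied to the first $a$ rows of $y'$,
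\[ \tau_a:=\mathrm{Tr}(S_a(1-R_a))\leq a/25\,. \]
For $i\leq a$ we have $(1-R_i)^2\leq1-R_i\leq1-R_a$, and therefore
\begin{equation}\label{rows}
\sum_{i\leq a}\|y_i-z_i\|_2^2\leq\sum_{i\leq a}y_i(1-R_a)y_i^*=\tau_a\,.
\end{equation}
Next let $j$ be a heavy column. Then $y'_{ij}=0$ for $i>a$, so $(S_N)_{jj}=(S_a)_{jj}$. Using (\ref{tele}) and $R_N\geq1-t^2S_N$, we obtain
\[ \sum_{i>a}|Z'_{ij}|^2\leq t^{-2}(R_a-R_N)_{jj}\leq t^{-2}(R_a-1+t^2S_a)_{jj}=(S_a(1-R_a))_{jj}\,. \]
The right hand sides add up to at most $\tau_a$. Together with (\ref{rows}), this shows that
\[ \sum_{L\ \mathrm{heavy}}r_L(y'-Z')^2\leq3\tau_a\leq 3a/25\,. \]
Interchanging rows and columns, we find $Z''$ with $\|Z''\|\leq1/t$, independent of $\theta$, which satisfies the same estimate for $y''$, with $a$ replaced by the number of heavy columns. For $Z=Z'+Z''$ it follows that
\[ \sum_{L:\,w_L>\theta}r_L(y-Z)^2\leq\tfrac6{25}\,|\{L:w_L>\theta\}|\,. \]
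Integration over $\theta>0$ gives $\sum_Lw_L\,r_L(y-Z)^2\leq\frac6{25}<\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
We iterate as in Section 2 of \cite{HM}. If $y$ and $Z$ are as in Lemma \ref{onestep}, then $2(y-Z)1_E$ again satisfies the assumptions of that lemma. Summing the resulting geometric series, we get a matrix of norm at most $4/t=40\sqrt M$ which agrees with $y$ on $E$. For complex $y$, treat the real and imaginary parts separately.
\end{proof}

\medskip
\noindent II. Random partitions

\medskip
Since $\kappa(E)\leq\sqrt N$ for all $E\subset[N]\times[N]$, we may assume in Theorem \ref{paving} that $N$ is large. It therefore remains to prove the following.

\begin{prop}\label{random}
Given $K$ and $\beta$, there exist $k$, $M$ and $N_0$ such that for $N\geq N_0$ and $N^\beta\leq n\leq N$, every $(K,n)$-sparse set $E\subset[N]\times[N]$ has a partition into $k$ sets satisfying the hypothesis of Proposition \ref{lift}.
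\end{prop}

For the rest of this section $E$ is $(K,n)$-sparse, and all matrices are real. Sparsity will be used in two ways.

\begin{lemma}\label{two}
{\rm(a)} For nonnegative vectors $P,Q\in\mathbb{R}^N$,
\[ \sum_{(i,j)\in E}P_iQ_j\leq K\Big(\|P\|_1\|Q\|_\infty+\|P\|_\infty\|Q\|_1+\frac{\|P\|_1\|Q\|_1}{n}\Big)\,. \]
{\rm(b)} If $y$ is supported in $E$ and has at most $n$ nonzero columns, or at most $n$ nonzero rows, then $\|y\|\leq4\sqrt K\,\tn y$.
\end{lemma}

\begin{proof}
For (a), apply (\ref{sparse}) to $S=\{P>\theta\}$ and $T=\{Q>\theta'\}$, and integrate over $0<\theta<\|P\|_\infty$ and $0<\theta'<\|Q\|_\infty$.

In the situation of (b), the support of $y$ has at most $2K(|S|+|T|)$ points in any product $S\times T$. So every submatrix has a line with at most $4K$ nonzero entries. Removing such lines one at a time, we split the entries as $y=y'+y''$, where $y'$ has at most $4K$ nonzero entries in each row and $y''$ has at most $4K$ in each column. By the Cauchy--Schwarz inequality,
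\[ \|y'\xi\|_2^2\leq4K\sum_{i,j}y_{ij}^2|\xi_j|^2\leq4K\tn y^2\|\xi\|_2^2\,. \]
The same bound holds for the transpose of $y''$.
\end{proof}

We will sort the entries of a matrix into boundedly many ranges. Set
\[ \omega=n^{1/100}\,,\qquad J=\lceil100/\beta\rceil\,,\qquad \Gamma=\{n^{-1/2}\omega^{-j}:0\leq j<J\}\,. \]
The intervals $(\gamma/\omega,\gamma]$, $\gamma\in\Gamma$, cover $(1/N,n^{-1/2}]$. For $\gamma\in\Gamma$ and an integer $s\geq\omega^{98}$, put $m=s\gamma^2$. Let $\K=\K(\gamma,s)$ be the set of matrices $h$ supported in $E$ such that
\begin{equation}\label{body}
\begin{gathered}
\max_{i,j}|h_{ij}|\leq\gamma\,,\qquad\tn h\leq1\,,\qquad\|h\|_2^2\leq m\,,\\
\sum_{i,j}|h_{ij}|\leq\omega s\gamma\,,\qquad \sum_{(i,j)\in L}|h_{ij}|\leq\frac\omega\gamma\quad\text{for every line }L\,.
\end{gathered}
\end{equation}
This set is compact, convex and symmetric. The heart of the proof is that the cubes $vv^*v$, when tested against $\K$, can be approximated from a small family.

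\begin{lemma}\label{net}
Let $\lambda\geq1$, and let $N$ be sufficiently large in terms of $K,\beta,\lambda$. For all $\gamma$ and $s$ as above there is a set $\W(\gamma,s)$ of at most $e^{s/\omega}$ matrices with the following property. If $v\in2\K$, $\|v\|_2^2\leq m$ and $\|v\|_4^4\leq\lambda m$, then there exists $W\in\W(\gamma,s)$ such that
\begin{equation}\label{netest}
|\langle vv^*v-W,T\rangle|\leq17\sqrt{K\lambda}\;m\,,\qquad\forall\,T\in2\K\,.
\end{equation}
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $K$ and $\lambda$. Put $b=\omega^3\gamma$ and $\nu=s\omega^{-3/2}$. Let $\W(\gamma,s)$ consist of all matrices
\[ u_1u_2^*u_3-u_4\,, \]
where each of $u_1,\ldots,u_4$ has at most $\nu$ nonzero entries, the entries of $u_1,u_2,u_3$ lie in $\{0,\pm b\}$, and those of $u_4$ lie in $\gamma\mathbb{Z}\cap[-N^2\gamma,N^2\gamma]$. There are at most $(2N^4+1)^{4\nu}$ such matrices. Since $\omega\geq N^{\beta/100}$, this is at most $e^{s/\omega}$ for large $N$.

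Given $v$, let $u_1,u_2,u_3$ be random matrices, with all entries independent, whose $(i,j)$ entry is $b\,\mathrm{sgn}(v_{ij})$ with probability $|v_{ij}|/b$ and $0$ otherwise. By (\ref{body}), each has at most $2s/\omega^2$ nonzero entries in expectation. The matrices $\xi_r=u_r-v$ have mean zero. Both $v_{ij}^2$ and the variance of $(\xi_r)_{ij}$ are bounded by $p_{ij}:=b|v_{ij}|$. As $\gamma^2\leq1/n$, we have
\begin{equation}\label{pbounds}
p_{ij}\leq\frac{2\omega^3}n\,,\qquad\sum_{(i,j)\in L}p_{ij}\leq2\omega^4\,,\qquad\sum_{i,j}p_{ij}\leq2\omega^4m\,.
\end{equation}
Set $B=v^*v$ and $A=vv^*$, so that $\|A\|_2^2=\|B\|_2^2\leq\lambda m$. Then
\begin{equation}\label{expand}
u_1u_2^*u_3=vv^*v+\xi_1B+A\xi_3+X\,,
\end{equation}
where
\[ X=v\xi_2^*v+\xi_1\xi_2^*v+v\xi_2^*\xi_3+\xi_1v^*\xi_3+\xi_1\xi_2^*\xi_3\,. \]

We first estimate $X$ on $E$. In each of its five terms, the $(i,j)$ entry is a sum over pairs $(a,c)$ of mutually orthogonal random variables, with second moments at most $p_{ic}p_{ac}p_{aj}$. By Lemma \ref{two}(a) and (\ref{pbounds}),
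\begin{equation}\label{X}
\Ex\|X1_E\|_2^2\leq25\sum_{a,c}p_{ac}\sum_{(i,j)\in E}p_{ic}p_{aj}=O\Big(\omega^4m\cdot\frac{\omega^8}n\Big)=O(\omega^{-88}m)\,.
\end{equation}

We now turn to $\xi_1B$. Let $d_c=\sum_jB_{cj}^2$ and
\[ I_c=\{j:B_{cj}^2\geq\omega^{-10}(1+d_c)\}\,. \]
Then
\begin{equation}\label{atoms}
|I_c|\leq\omega^{10}\leq n\,,\qquad\sum_c|I_c|\leq\omega^{10}\lambda m\leq\lambda\omega^{-90}s\,.
\end{equation}
Write $B=B^\sharp+B^\flat$, where $B^\sharp$ consists of the entries $(c,j)$ with $j\in I_c$. Thus
\[ \xi_1B=\xi_1B^\flat+u_1B^\sharp-vB^\sharp\,. \]
We show that on $E$ the first term is small and the second is sparse, and that the third is harmless when tested against $\K$.

For the first term, Lemma \ref{two}(a) and (\ref{pbounds}) give
\begin{equation}\label{flat}
\begin{split}
\Ex\|(\xi_1B^\flat)1_E\|_2^2&\leq\sum_c\sum_{(i,j)\in E}p_{ic}(B^\flat_{cj})^2\\
&\leq K\sum_c\Big(\omega^{-10}\sum_ip_{ic}+2\omega^{-6}d_c+\frac{4\omega^4}nd_c\Big)=O(\omega^{-6}m)\,.
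\end{split}
\end{equation}
For the second, Lemma \ref{two}(a) and (\ref{atoms}) show that the expected number of nonzero entries of $(u_1B^\sharp)1_E$ is at most
\begin{equation}\label{sharp}
\sum_c\ \sum_{(i,j)\in E,\ j\in I_c}\frac{|v_{ic}|}b\leq K\sum_c\Big(2\sum_i\frac{|v_{ic}|}b+|I_c|\Big)=O(s/\omega^2)\,.
\end{equation}
For the third, let $T\in2\K$. By Lemma \ref{two}(b), the submatrix of $T$ formed by the columns in $I_c$ has norm at most $8\sqrt K$. Hence
\begin{equation}\label{local}
\begin{split}
|\langle vB^\sharp,T\rangle|&=\Big|\sum_c\sum_i\sum_{j\in I_c}v_{ic}T_{ij}B_{cj}\Big|\leq8\sqrt K\sum_c\Big(\sum_iv_{ic}^2\Big)^{1/2}d_c^{1/2}\\
&\leq8\sqrt K\,\|v\|_2\|B\|_2\leq8\sqrt{K\lambda}\;m\,.
\end{split}
\end{equation}
Splitting $A=A^\sharp+A^\flat$ in the same way along its columns, we obtain the transposed estimates for $A\xi_3$.

Let $U=(u_1B^\sharp+A^\sharp u_3)1_E$ and $Y=(X+\xi_1B^\flat+A^\flat\xi_3)1_E$. By (\ref{X}), (\ref{flat}), (\ref{sharp}) and Markov's inequality, for large $N$ there is an outcome in which $u_1,u_2,u_3,U$ have at most $\nu$ nonzero entries each and $\|Y\|_2^2\leq m/\omega$. Fix it, and round the entries of $U$ to the nearest multiples of $\gamma$ to obtain $u_4$. Then $\|U-u_4\|_2^2\leq\gamma^2\nu\leq m/\omega$. The entries of $A$ and $B$ are bounded by 4, so those of $u_4$ are bounded by $8bN+\gamma\leq N^2\gamma$. Thus $W=u_1u_2^*u_3-u_4$ belongs to $\W(\gamma,s)$, and by (\ref{expand}),
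\[ (W-vv^*v)1_E=-(vB^\sharp+A^\sharp v)1_E+Y+(U-u_4)\,. \]
Every $T\in2\K$ is supported in $E$ and satisfies $\|T\|_2\leq2\sqrt m$. By (\ref{local}), the left hand side of (\ref{netest}) is therefore at most $(16\sqrt{K\lambda}+4\omega^{-1/2})m$, and the lemma follows.
\end{proof}

We can now treat matrices whose entries lie in a single range.

\begin{lemma}\label{band}
For every $\delta>0$ there exist $k$ and $M_0\geq16K$, depending only on $K$ and $\delta$, such that for all sufficiently large $N$ the set $E$ has a partition $E_1,\ldots,E_k$ with the following property. Let $\gamma\in\Gamma$, and let $y$ be supported in one of the sets $E_c$, with $\tn y\leq1$ and all nonzero $|y_{ij}|$ in $(\gamma/\omega,\gamma]$. Then $y=v+h$, where
\[ \|v\|_4^4\leq M_0\|y\|_2^2\,,\qquad\|h\|_2\leq\delta\|y\|_2\,. \]
\end{lemma}

\begin{proof}
Choose $\lambda\geq1$ and $k$ so large that
\begin{equation}\label{choice}
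\sqrt2\,\big(5(K/\lambda)^{1/4}+(3/k)^{1/2}\big)\leq\delta^2\,,
\end{equation}
and put $M_0=\max\{16K,\lambda\}$. Let $\Pi=\Pi_{\gamma,s}$ be the nearest point map onto $\K(\gamma,s)$ for the norm $\|\cdot\|_2$.

Assign the points of $E$ independently and uniformly to $k$ classes. For fixed $h'\in\K(\gamma,s)$, the quantity $\gamma^{-2}\|h'1_{E_c}\|_2^2$ is a sum of independent $[0,1]$-valued random variables, and its mean is at most $s/k$. It exceeds $3s/k$ with probability at most $e^{(e-1)s/k-3s/k}\leq e^{-s/k}$. For large $N$ we have
\[ kJ\sum_{s\geq\omega^{98}}e^{s/\omega-s/k}<1\,. \]
So there is a partition such that, for all $c$, $\gamma$ and $s$,
\begin{equation}\label{spread}
\|\Pi(W/\lambda)1_{E_c}\|_2^2\leq3m/k\,,\qquad\forall\,W\in\W(\gamma,s)\,.
\end{equation}

Let $y$ be as in the statement. If it has at most $n$ nonzero entries, then $\|y\|_4^4\leq\|y\|^2\|y\|_2^2\leq16K\|y\|_2^2$ by Lemma \ref{two}(b), and we take $h=0$. Otherwise $s:=\lceil\|y\|_2^2/\gamma^2\rceil$ is at least $n/\omega^2=\omega^{98}$, and $\|y\|_2^2\leq m\leq2\|y\|_2^2$. Since $|y_{ij}|\leq(\omega/\gamma)y_{ij}^2$, the matrix $y$ belongs to $\K=\K(\gamma,s)$.

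Let $h$ minimize the function
\[ h\mapsto\frac1{4\lambda}\|y-h\|_4^4+\frac12\|h\|_2^2 \]
on $\K$, and set $v=y-h\in2\K$. The first order condition reads
\[ \langle h-vv^*v/\lambda,\,z-h\rangle\geq0\,,\qquad\forall\,z\in\K\,, \]
which means that $h=\Pi(vv^*v/\lambda)$. Taking $z=y$, we get $\langle h,v\rangle\geq\|v\|_4^4/\lambda\geq0$. Because $\|y\|_2^2=\|h\|_2^2+2\langle h,v\rangle+\|v\|_2^2$, we deduce that
\begin{equation}\label{prox}
\|v\|_2\leq\|y\|_2\,,\qquad\|v\|_4^4\leq\lambda\|y\|_2^2\,,\qquad\|h\|_2^2\leq\langle h,y\rangle\,.
\end{equation}
Choose $W$ for this $v$ by Lemma \ref{net}, and put $h'=\Pi(W/\lambda)$. A nearest point map onto a convex set satisfies $\|\Pi x-\Pi x'\|_2^2\leq\langle x-x',\Pi x-\Pi x'\rangle$. As $h-h'\in2\K$, it follows from (\ref{netest}) that
\[ \|h-h'\|_2^2\leq\lambda^{-1}\langle vv^*v-W,h-h'\rangle\leq17(K/\lambda)^{1/2}m\,. \]
Finally, $y$ is supported in $E_c$, so by (\ref{prox}), (\ref{spread}) and (\ref{choice}),
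\[ \|h\|_2^2\leq\langle h,y\rangle\leq\big(\|h-h'\|_2+\|h'1_{E_c}\|_2\big)\|y\|_2\leq\delta^2\|y\|_2^2\,.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{random}]
Take the partition given by Lemma \ref{band} for $\delta=1/(20J)$. Let $y$ be supported in $E_c$ with $\tn y\leq1$, and split its entries by size:
\[ y=y_++\sum_{\gamma\in\Gamma}y_\gamma+y_-\,. \]
Here $y_+$ contains the entries of modulus greater than $n^{-1/2}$, and $y_\gamma$ those of modulus in $(\gamma/\omega,\gamma]$. The remaining entries have modulus at most $1/N$, so $\|y_-\|\leq1$ and $\|y_-\|_4^4\leq\|y\|_2^2$.

Each row $\zeta_i$ of $y_+$ has at most $n$ nonzero entries. Hence $\|y_+\zeta_i^*\|_2\leq4\sqrt K\|\zeta_i\|_2$ by Lemma \ref{two}(b), and
\[ \|y_+\|_4^4=\sum_i\|y_+\zeta_i^*\|_2^2\leq16K\|y\|_2^2\,. \]
Apply Lemma \ref{band} to each $y_\gamma$ and add up the decompositions. This gives (\ref{approx}) with $M=(J+2)^4M_0$. The proofs of Proposition \ref{random} and Theorem \ref{paving} are complete.
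\end{proof}

\section{Two counterexamples for $\sigma(q)$-sets, $1\leq q<2$}

\begin{theorem}\label{main}
{\rm(1)} There exists $E\subset\mathbb{N}\times\mathbb{N}$ which is a $\sigma(q)$-set for every $1\leq q\leq2$, but is not a $\sigma(p)$-set for any $2<p<\infty$.

{\rm(2)} There exist disjoint sets $E',E''\subset\mathbb{N}\times\mathbb{N}$, both of which are $\sigma(q)$-sets for every $1\leq q\leq2$, such that $E'\cup E''$ is not a $\sigma(p)$-set for any $1\leq p<\infty$, $p\neq2$.
\end{theorem}

We begin by relating $\sigma(q)$-sets to completions. For $2\leq p\leq\infty$, let $\tn x_p$ be the $\ell_p$-norm of the family $(r_L(x))_L$, and for the conjugate exponent $q$ let
\[ \tn x_q^*:=\sup\{|\langle x,y\rangle|:\tn y_p\leq1\}\,. \]
These norms depend only on the moduli of the entries, and are increasing in them. The diagonals of $xx^*$ and $x^*x$ have norm at most $\|x\|_p^2$ in $\ell_{p/2}$. Hence $\tn x_p\leq2\|x\|_p$, and by duality
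\begin{equation}\label{easy}
\|x\|_q\leq2\tn x_q^*\,.
\end{equation}
For $2<p<\infty$, the Khintchine inequality of \cite{LP} bounds the average of $\|(\varepsilon_{ij}x_{ij})\|_p$ over all signs by a multiple of $\tn x_p$. So on a $\sigma(p)$-set there is a constant $C$ with
\begin{equation}\label{upper}
\|x\|_p\leq C\tn x_p\,.
\end{equation}

\begin{lemma}\label{equiv}
A set $E$ is a $\sigma(1)$-set if and only if $\kappa(E)<\infty$. In this case it is a $\sigma(q)$-set for all $1\leq q\leq2$.
\end{lemma}

\begin{proof}
Suppose that $\kappa(E)<\kappa<\infty$, and let $y$ be supported in $E$. For $j\in\mathbb{Z}$ put $V_j=\{L:2^{j-1}<r_L(y)\leq2^j\}$. Assign each nonzero entry of $y$ to that one of its two lines on which $r_L(y)$ is larger, breaking ties arbitrarily. The entries assigned to rows in $V_j$ form a matrix all of whose lines have norm at most $2^j$. Complete it on $E$ with norm at most $2^j\kappa$, and then set the rows outside $V_j$ to zero. Doing the same for the columns, we obtain $Z=\sum_jZ_j$, which agrees with $y$ on $E$, with
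\[ \|Z_j\|\leq2^{j+1}\kappa\,,\qquad\mathrm{rank}\,Z_j\leq|V_j|\,. \]
If $2^{j-1}<\theta\leq2^j$, then $\sum_{i\leq j}Z_i$ has norm less than $8\kappa\theta$, while $\sum_{i>j}Z_i$ has rank at most $|\{L:r_L(y)>\theta\}|$. So the latter number bounds the number of singular values of $Z$ above $8\kappa\theta$. It follows that $\|Z\|_p\leq8\kappa\tn y_p$ for $2\leq p\leq\infty$. By duality,
\[ \tn x_q^*\leq8\kappa\|x\|_q \]
for all $x$ supported in $E$. Together with (\ref{easy}), this shows that $E$ is a $\sigma(q)$-set.

For the converse we use the dual form of the noncommutative Khintchine inequality for $p=1$ of Lust-Piquard and Pisier \cite{LPP}, with the constant from Section 2 of \cite{HM}. It states that for matrices $a_1,\ldots,a_d$ and independent random signs $\varepsilon_1,\ldots,\varepsilon_d$, there is a random matrix $X$ with $\Ex(\varepsilon_iX)=a_i$ for all $i$ and
\[ \|X\|\leq\sqrt3\max\Big\{\Big\|\sum a_i^*a_i\Big\|^{1/2},\Big\|\sum a_ia_i^*\Big\|^{1/2}\Big\}\quad\text{a.s.} \]
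Assume (\ref{uncond}) for $p=1$, and let $y$ be supported in $E\cap([N]\times[N])$. Apply the statement to the matrices $y_{ij}e_{ij}$, $(i,j)\in E\cap([N]\times[N])$. For every $x$ supported in this set we get
\[ |\langle x,y\rangle|=|\Ex\langle(\varepsilon_{ij}x_{ij}),X\rangle|\leq\sqrt3\,C\tn y\,\|x\|_1\,. \]
The Hahn--Banach theorem now gives $\kappa(E)\leq\sqrt3\,C$.
\end{proof}

Next we construct the sets to which Theorem \ref{paving} will be applied.

\begin{lemma}\label{example}
Let $\ell$ be a sufficiently large multiple of $100$, and let $N=10^{60\ell}$. There exist a set $F\subset[N]\times[N]$, a number $D>0$, and an orthogonal projection $P$ of rank at most $\sqrt N$ such that:
\begin{enumerate}
\item[(a)] $F$ is $(2000,N^{1/2000})$-sparse;
\item[(b)] every line contains between $D/2$ and $2D$ points of $F$;
\item[(c)] the indicator matrix $x$ of $F$ satisfies $\|(1-P)x\|_2\leq2\ell^{-1/2}\|x\|_2$.
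\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=10^6$, so that $N=Q^{10\ell}$, and let $n=N^{1/2000}$, which is an integer. Attach to each of the $2N$ lines an independent, uniformly distributed word of length $\ell Q$ in an alphabet of $Q$ letters. Let $(i,j)\in F$ if the words of row $i$ and column $j$ differ at every position. Set $\mu=(1-1/Q)^{\ell Q}\geq e^{-2\ell}$ and $D=\mu N\geq\sqrt N$. The number of points of $F$ on a line is binomial with parameters $(N,\mu)$. By Chernoff's inequality, (b) holds with probability tending to 1 as $\ell\to\infty$.

We show the same for (a), regarding $F$ as a bipartite graph. Call a set of lines \emph{separated} if any two of their words agree in at most $500\ell$ positions. The number of agreements of two words is binomial with mean $\ell$. It exceeds $500\ell$ with probability at most $(e/500)^{500\ell}\leq e^{-500\ell}\leq N^{-3}$. So with probability tending to 1, the set of all lines is separated.

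Fix the words of $1000$ separated rows, and let $a_r$ be the number of distinct letters among them at position $r$. Then
\[ \sum_ra_r\geq1000\,\ell Q-\binom{1000}2500\ell\geq500\,\ell Q\,. \]
A given column is therefore adjacent to all these rows with conditional probability $\prod_r(1-a_r/Q)\leq e^{-500\ell}\leq N^{-3}$. Now let $S$ be a set of rows and $T$ a set of columns, with $|S|\leq|T|\leq n$. Given separated words on $S$, the columns of $T$ are independent, and each has at least $1000$ neighbours in $S$ with probability at most $n^{1000}N^{-3}=N^{-5/2}$. Hence the probability that $S$ is separated and that $F\cap(S\times T)$ has minimum degree at least $1000$ is at most $N^{-5(|S|+|T|)/4}$. The case $|T|\leq|S|\leq n$ is symmetric. There are at most $(2N)^d$ pairs $(S,T)$ with $|S|+|T|=d$, and $\sum_{d\geq1}(2N^{-1/4})^d\to0$.

So with probability tending to 1, every nonempty subgraph with at most $n$ vertices on each side has a vertex of degree less than $1000$. Deleting such vertices successively gives
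\[ |F\cap(S\times T)|\leq1000(|S|+|T|)\,,\qquad|S|,|T|\leq n\,. \]
Cutting arbitrary $S$ and $T$ into $\lceil|S|/n\rceil$ and $\lceil|T|/n\rceil$ pieces of size at most $n$, we obtain (a).

It remains to prove (c). For letters $a,a'$ write
\[ 1_{\{a\neq a'\}}=(1-1/Q)+f(a,a')\,,\qquad f(a,a')=1/Q-1_{\{a=a'\}}\,. \]
For independent uniform letters, $f$ has mean zero and second moment $(1-1/Q)/Q$. Multiplying over all positions, we get $x=\sum_Ix^I$, where $I$ runs over the sets of positions and $x^I$ is the term having the factor $f$ exactly at the positions in $I$. A row of $x^I$ depends only on the letters of its word in $I$, so $\mathrm{rank}\,x^I\leq Q^{|I|}$. Thus $x'=\sum_{|I|\leq2\ell}x^I$ has rank at most
\[ Q^{2\ell}\sum_{r\leq2\ell}\binom{\ell Q}r\leq(eQ^2/2)^{2\ell}\leq Q^{5\ell}=\sqrt N\,. \]
For fixed $(i,j)$ the random variables $x^I_{ij}$ are orthogonal, with
\[ \Ex(x_{ij}^I)^2=\mu\,Q^{-|I|}(1-1/Q)^{\ell Q-|I|}\,. \]
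Hence $\Ex(x_{ij}-x'_{ij})^2$ equals $\mu$ times the probability that a binomial variable with parameters $(\ell Q,1/Q)$ exceeds $2\ell$. By Chebyshev's inequality, $\Ex\|x-x'\|_2^2\leq ND/\ell$. So $\|x-x'\|_2^2\leq2ND/\ell$ with probability at least $\frac12$, and for large $\ell$ this is compatible with (a) and (b). By (b), $\|x\|_2^2\geq ND/2$. Therefore (c) holds for the projection $P$ onto the range of $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_\ell$ be the sets of Lemma \ref{example}, with the associated $N,D,P,x$. By (a) and Theorem \ref{paving}, there are $k$ and $C$, independent of $\ell$, and partitions
\[ F_\ell=F_{\ell,1}\cup\cdots\cup F_{\ell,k}\,,\qquad\kappa(F_{\ell,c})\leq C\,. \]
By (c), $\|Px\|_2\geq\frac12\|x\|_2$. We may therefore number the classes so that the indicator matrix $x_1$ of $F_{\ell,1}$ satisfies
\begin{equation}\label{first}
\|Px_1\|_2\geq\frac{\|x\|_2}{2k}\geq\frac1{2k}\Big(\frac{ND}2\Big)^{1/2}\,.
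\end{equation}
Place the sets $F_\ell$ in disjoint diagonal blocks of $\mathbb{N}\times\mathbb{N}$, and let $E_c=\bigcup_\ell F_{\ell,c}$. Completing each block separately shows that $\kappa(E_c)\leq C$. By Lemma \ref{equiv}, each $E_c$ is a $\sigma(q)$-set for all $1\leq q\leq2$.

Let $2<p<\infty$. Since $P$ has rank at most $\sqrt N$,
\[ \|x_1\|_p\geq\|Px_1\|_p\geq N^{\frac1{2p}-\frac14}\|Px_1\|_2\,. \]
On the other hand, $\tn{x_1}_p\leq(2N)^{1/p}(2D)^{1/2}$ by (b). Using (\ref{first}), we get
\[ \frac{\|x_1\|_p}{\tn{x_1}_p}\geq\frac1{8k}\,N^{\frac14-\frac1{2p}}\longrightarrow\infty\qquad(\ell\to\infty)\,. \]
So (\ref{upper}) fails on $E_1$, which proves (1) with $E=E_1$.

To prove (2), note that by (c),
\[ \|x\|_1\leq\|Px\|_1+\|(1-P)x\|_1\leq\big(N^{1/4}+2(N/\ell)^{1/2}\big)\|x\|_2\,. \]
Any $Z$ which agrees with $x$ on $F_\ell$ satisfies $\|x\|_2^2=\langle x,Z\rangle\leq\|x\|_1\|Z\|$. As $\tn x\leq(2D)^{1/2}$ and $\|x\|_2\geq(ND/2)^{1/2}$, it follows that
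\[ \kappa(F_\ell)\geq\frac1{2N^{-1/4}+4\ell^{-1/2}}\longrightarrow\infty\,. \]
Hence $\kappa(E_1\cup\cdots\cup E_k)=\infty$. Let $c\geq2$ be the least index with $\kappa(E_1\cup\cdots\cup E_c)=\infty$, and set
\[ E'=E_1\cup\cdots\cup E_{c-1}\,,\qquad E''=E_c\,. \]
By Lemma \ref{equiv}, both sets are $\sigma(q)$-sets for all $1\leq q\leq2$, and their union is not a $\sigma(1)$-set. By (\ref{extrap}), it is not a $\sigma(p)$-set for any $1<p<\infty$, $p\neq2$.
\end{proof}

\begin{rem}\rm
The counting argument in Lemma \ref{net} depends on the entries being scalars. We do not know whether Theorem \ref{main} remains true for the completely bounded $\sigma(q)$-sets of \cite{Ha,Pi2}, where the coefficients $x_{ij}$ in (\ref{uncond}) are operators.
\end{rem}

\end{document}
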